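\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\hf}{\tfrac12}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\title[A short proof of Bettin's reciprocity law]{A short proof of Bettin's reciprocity law for the twisted second moment of Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bettin proved that the error term in the Conrey--Young reciprocity law is a continuous function of $a/q$. He refined the law to an expansion with a $C^N$ remainder and to an exact infinite series. We give a short proof of all three results. We write the moment as a sum over lattice points, cut the sum in two, and apply Mellin inversion once. This expresses the error term as a rapidly convergent integral of the dual shifted moment. The first two results can be read off from this integral, and the third follows by taking its Mellin transform.
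\end{abstract}

\maketitle

\section{Introduction}

\subsection{The reciprocity law}
Write $(z)_j=z(z+1)\cdots(z+j-1)$, $\Psi=\Gamma'/\Gamma$, and
\[
\Lambda(w)=\zeta(\hf+w)\zeta(\hf-w),\qquad c_j=\binom{j-\frac12}{j}=\frac{(\frac12)_j}{j!}.
\]
For a prime $q$, an integer $a$ prime to $q$, and an integer $j\ge0$, let
\[
M_j^*(a,q)=\frac{q^{\frac12-j}}{\varphi(q)}\sumstar_{\chi \bmod q}L(\hf-j,\bar\chi)L(\hf+j,\chi)\chi(a)
+\frac{2q^{\frac12-j}-1-q^{-2j}}{\varphi(q)}\Lambda(j),
\]
where the sum is over primitive characters. For $x>0$ put
\[
r_{+,j}(x)=\tfrac\pi2x^{\frac12},\qquad
r_{-,j}(x)=\bigl(\log(2\pi/x)-\Psi(\hf-j)-2\gamma\bigr)x^{\frac12}.
\]
Since $\Psi(\frac12)=-\gamma-2\log2$, we have $-r_{-,0}(1/x)=x^{-1/2}(\log(1/x)+\gamma-\log8\pi)$.

In the rest of this introduction $a$ and $q$ are distinct primes and $x=a/q$. Conrey \cite{Con} discovered that $M_0^*(a,q)$ and $M_0^*(-q,a)$ satisfy an approximate reciprocity law. Its error term is
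\[
\mathcal E(a,q)=M_0^*(a,q)-M_0^*(-q,a)-\Bigl(\frac qa\Bigr)^{\frac12}\Bigl(\log\frac qa+\gamma-\log 8\pi\Bigr)-\zeta(\hf)^2 .
\]
Young \cite{You} proved that $\mathcal E(a,q)\ll_{\eps,B} aq^{-1+\eps}+a^{-B}$ for $a<q$. Bettin \cite{Bet} proved the following three theorems, which we number as he does.

\begin{theorem}\label{t1}
$\mathcal E(a,q)$ is the value at $a/q$ of a continuous function on $[0,\infty)$ which is $O(x)$ as $x\to0^+$.
\end{theorem}

\begin{theorem}\label{t2}
We have
\[
M_0^*(\pm a,q)=\sum_{j=0}^\infty c_j\Bigl((\mp x)^jM_j^*(\mp q,a)+r_{\pm,j}(x)-P_j(\mp x)\Bigr)
+W_\pm(x)+g_\pm(x)-r_{\mp,0}(1/x),
\]
where
\begin{gather*}
P_j(x)=\sum_{\ell=0}^j\binom{j-\frac12}{\ell-\frac12}\Lambda(\ell)x^\ell,\qquad
g_\pm(x)=\zeta(\hf)^2\Bigl(\frac12\pm\frac12-\frac1\pi\log\frac x4\Bigr),\\
W_\pm(x)=\frac1{2\pi i}\int_{(-\frac12)}\frac{A_\pm(z)}{\sin\pi z}\,x^{-z}\,dz,\qquad
A_\pm(z)=\frac{\Gamma(z)}{(2\pi)^z}\zeta(\hf+z)^2\Bigl(\cos\frac{\pi z}2\pm\sin\frac{\pi z}2\Bigr).
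\end{gather*}
\end{theorem}

\begin{theorem}\label{t3}
For each $N\ge0$ there is a function $\psi_N\in C^N(\R)$, with $\psi_N(y)\ll|y|^{2N+1}$ for bounded $y$, such that
\[
M_0^*(\pm a,q)=\sum_{j=0}^{2N}c_j(\mp x)^j\bigl(M_j^*(\mp q,a)+\Lambda(j)\bigr)-r_{\mp,0}(1/x)+\psi_N(\pm x).
\]
\end{theorem}

In the arXiv version of \cite{Bet}, Theorem \ref{t3} is printed with $\Lambda(j)/j!$ in place of $\Lambda(j)$. The extra factorial is a misprint. Since $\Lambda(2)\neq0$, the two versions are incompatible for $N\ge1$, and we prove the one above.

\subsection{Earlier proofs}
Bettin's is the only proof of all three theorems that we know. He first converts the moment into a value of the analytically continued Estermann function. He then proves a transformation law for an Eisenstein-type series on the upper half-plane, with an auxiliary shift. For Theorems \ref{t1} and \ref{t3} he proves a second such law, using a Stirling expansion to all orders whose coefficients he identifies by Gauss's hypergeometric sum. Finally he lets the variable tend to a rational point, cancels the divergent terms, removes the shift, and converts back to moments.

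Drappeau and Nordentoft \cite{DN} use Eichler integrals to prove H\"older continuity of the analogous error term for general Maass forms, including Eisenstein series, with the bound $O(x^{1-\eps})$. Khan \cite{Kh} sketches a derivation of Conrey's law from additive reciprocity. Bainbridge, Khan and Tang \cite{BKT} reprove Heath-Brown's expansion \cite{HB} of the untwisted moment, and Dasgupta, Khan and Tang \cite{DKT} treat twisted analogues for cusp forms. These last two papers use functional equations and stationary phase.

\subsection{What is new}
Our contribution is the exact identity in Theorem A below, and the resulting proof of Theorems \ref{t1}--\ref{t3}. The proof needs no continuation of the Estermann function, no series on the upper half-plane, no boundary limit, no Stirling expansion beyond the usual upper bound, and no stationary phase.

The proof of Theorems \ref{t1} and \ref{t3} is complete at the end of Section \ref{s3}. Every contour integral in it converges rapidly, and the numbers $(\mp1)^jc_j$ arise simply as the Taylor coefficients of $(1\pm\tau)^{-1/2}$. Section \ref{s4} deduces Theorem \ref{t2}. There we keep Bettin's use of Gauss's sum and his residue calculations, but one application of Barnes's lemma replaces the passage through the upper half-plane.

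The method combines two known ideas. The dissection goes back to Atkinson \cite{At} and, for the untwisted moment, to Motohashi \cite{Mo}. Young \cite{You} used it in the twisted case, for both signs, inside an approximate functional equation. Katsurada \cite{Ka} applied Mellin--Barnes integrals to the untwisted moment. We apply Young's dissection to the Dirichlet series itself, smoothly in the case of the minus sign, so that Katsurada's device becomes available. All the results we quote are classical facts about $\Gamma(s)$ and $\zeta(s,\alpha)$.

\section{The moment as a lattice sum}\label{s2}

For $0<\alpha\le1$, the Hurwitz zeta function $\zeta(u,\alpha)$ is holomorphic except for a simple pole of residue $1$ at $u=1$, and it grows polynomially in vertical strips. Hurwitz's formula states that
\begin{equation}\label{hur}
\zeta(1-v,\alpha)=\frac{2\Gamma(v)}{(2\pi)^v}\sum_{m\ge1}\frac{\cos(2\pi m\alpha-\pi v/2)}{m^v}\qquad(\Re v>1).
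\end{equation}
See \cite[Chapter 13]{WW}.

Let $\langle y\rangle\in(0,1]$ be the representative of $y$ modulo $1$. For rational $y$ with denominator $q$, and $\Re u,\Re v>1$, define
\[
F(u,v;y)=\sum_{n\ge1}\ \sum_{0<t\in ny+\Z}t^{-u}n^{-v}
=\sum_{n\ge1}\frac{\zeta(u,\langle ny\rangle)}{n^v}
=q^{-v}\sum_{n=1}^q\zeta(u,\langle ny\rangle)\,\zeta\Bigl(v,\frac nq\Bigr).
\]
The last expression continues $F$ holomorphically to $u\ne1$, $v\ne1$, with polynomial growth in vertical strips. The pole at $u=1$ is simple, with residue $\zeta(v)$ for every $y$. The middle expression remains valid whenever $\Re v>1$. Put
\[
\Phi(w,y)=F(\hf-w,\hf+w;y),\qquad\text{so that}\quad\Phi(w,0)=\Lambda(w).
\]

We have $F(u,v;a/q)=q^u\sum_{m\equiv an\ (q)}m^{-u}n^{-v}$, summed over $m,n\ge1$. Suppose that $q$ is prime and $q\nmid a$. Separating the terms with $q\mid n$ and applying orthogonality to the others gives
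\[
q^{-u}F(u,v;a/q)=\frac1{\varphi(q)}\sumstar_{\chi\bmod q}L(u,\bar\chi)L(v,\chi)\chi(a)
+\Bigl(q^{-u-v}+\frac{(1-q^{-u})(1-q^{-v})}{q-1}\Bigr)\zeta(u)\zeta(v).
\]
Continuing to $(u,v)=(\frac12-j,\frac12+j)$, we obtain, as in \cite{Bet},
\begin{equation}\label{MF}
M_j^*(a,q)=\Phi(j,a/q).
\end{equation}

For $\Re w>\frac12$, inserting \eqref{hur} in the middle expression for $F$ gives
\begin{equation}\label{four}
\Phi(w,y)=\frac{2\Gamma(\frac12+w)}{(2\pi)^{\frac12+w}}\sum_{n\ge1}\frac{d(n)}{n^{\frac12+w}}\cos(2\pi ny-\theta_w),
\qquad \theta_w=\frac\pi4+\frac{\pi w}2,
\end{equation}
where $d(n)$ is the divisor function. In this half-plane we use \eqref{four} to define $\Phi(w,y)$ for all real $y$. If $\Re w>r+\frac12$, we may differentiate $r$ times term by term. So $\Phi(w,\cdot)\in C^r(\R)$, and Stirling's bound gives
\begin{equation}\label{bound}
\partial_y^r\Phi(w,y)\ll|w|^{\Re w},
\end{equation}
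uniformly for $y\in\R$ and for $\Re w$ in compact subsets of $(r+\frac12,\infty)$.

\section{The basic identity, and Theorems \ref{t1} and \ref{t3}}\label{s3}

Fix a smooth function $\eta$ on $[0,\infty)$ which vanishes on $[\frac23,\infty)$ and satisfies $\eta(\tau)+\eta(1-\tau)=1$ on $[0,1]$. Thus $\eta=1$ near $0$. For $\sigma=\Re s>0$ and $-\sigma<\Re w<0$, put
\[
\kappa_+(\tau)=(1+\tau)^{-s},\qquad\kappa_-(\tau)=\eta(\tau)(1-\tau)^{-s},\qquad
K_\pm(s,w)=\int_0^\infty\kappa_\pm(\tau)\tau^{-w-1}\,d\tau,
\]
where $\kappa_-(\tau)=0$ for $\tau\ge\frac23$. The beta integral gives $K_+(s,w)=\Gamma(-w)\Gamma(s+w)/\Gamma(s)$. For either sign, integrating by parts $r$ times gives
\[
K_\pm(s,w)=\frac1{w(w-1)\cdots(w-r+1)}\int_0^\infty\kappa_\pm^{(r)}(\tau)\tau^{r-w-1}\,d\tau .
\]
Hence $K_\pm$ continues meromorphically to $\Re w>-\sigma$, and $K_-$ to all $w$. They decay faster than any power of $|w|$ in vertical strips, locally uniformly in $s$. Their poles in these regions are simple and lie at $w=j=0,1,2,\dots$, with residue $-\kappa_\pm^{(j)}(0)/j!$. We write $K_\pm(w)=K_\pm(\frac12,w)$. Its residue at $w=j$ is $-(\mp1)^jc_j$.

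For an integer $J\ge0$ and real $x>0$, define
\begin{equation}\label{R}
R_J(\pm x)=\frac1{2\pi i}\int_{(J+\frac34)}K_\pm(w)\,x^w\bigl(\Phi(w,\mp1/x)+\Lambda(w)\bigr)\,dw .
\end{equation}
The integral converges rapidly by \eqref{bound}. Moving the line one unit to the right gives
\begin{equation}\label{step}
R_J(\pm x)=c_{J+1}(\mp x)^{J+1}\bigl(\Phi(J+1,\mp1/x)+\Lambda(J+1)\bigr)+R_{J+1}(\pm x).
\end{equation}

\begin{theoremA}
For every rational $x>0$ and every $J\ge0$,
\begin{equation}\label{main}
\Phi(0,\pm x)=\sum_{j=0}^Jc_j(\mp x)^j\bigl(\Phi(j,\mp1/x)+\Lambda(j)\bigr)-r_{\mp,0}(1/x)+R_J(\pm x).
\end{equation}
\end{theoremA}

\begin{proof}
By \eqref{step} it suffices to treat $J=0$.

\emph{Step 1: dissection.} Let $1<\sigma<\frac32$ and put
\[
T_\pm(y)=\sum_{k\ge1}\ \sum_{0<t\in ky+\Z}(kt)^{-s}\kappa_\pm(xt/k).
\]
We claim that
\begin{equation}\label{cut}
F(s,s;x)=x^{-s}\zeta(2s)+T_+(0)+T_+(-1/x),\qquad F(s,s;-x)=T_-(0)+T_-(1/x).
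\end{equation}
Indeed, $F(s,s;x)$ is the sum of $(n(nx+m))^{-s}$ over integers $n\ge1$ and $m>-nx$. The terms with $m=0$ give $x^{-s}\zeta(2s)$. For $m=k\ge1$ we have $n(nx+k)=kn(1+xn/k)$, so these terms give $T_+(0)$. For $m=-k\le-1$, the number $t=n-k/x$ runs over all positive elements of $-k/x+\Z$, and $n(nx-k)=kt(1+xt/k)$. These terms give $T_+(-1/x)$.

Likewise, $F(s,s;-x)$ is the sum of $(n(k-nx))^{-s}$ over integers $k,n\ge1$ with $t=k/x-n>0$. Here
\[
n(k-nx)=kn(1-xn/k)=kt(1-xt/k),\qquad xn/k+xt/k=1 .
\]
Multiply each term by $1=\eta(xn/k)+\eta(xt/k)$. The support of $\eta$ makes the condition $t>0$ automatic in the first resulting sum, and $n>0$ automatic in the second. The two sums are therefore $T_-(0)$ and $T_-(1/x)$. This proves \eqref{cut}.

\emph{Step 2: Mellin inversion.} For $1-\sigma<c<0$ and rational $y$, Mellin inversion and absolute convergence give
\[
T_\pm(y)=\frac1{2\pi i}\int_{(c)}K_\pm(s,w)\,x^wF(s-w,s+w;y)\,dw .
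\]
Move the line to $\Re w=\frac34$. We cross simple poles at $w=0$ and $w=s-1$, and get
\begin{equation}\label{T}
\begin{split}
T_\pm(y)={}&F(s,s;y)+K_\pm(s,s-1)\zeta(2s-1)x^{s-1}\\
&+\frac1{2\pi i}\int_{(\frac34)}K_\pm(s,w)\,x^wF(s-w,s+w;y)\,dw .
\end{split}
\end{equation}
This integral is holomorphic for $\frac14<\sigma<\frac32$, since there $\Re(s-w)<1<\Re(s+w)$. Substitute \eqref{T} in \eqref{cut} and continue the resulting identity meromorphically to this strip.

\emph{Step 3: the main term.} At $s=\frac12$, the first terms of \eqref{T} contribute $\Phi(0,\mp1/x)+\Lambda(0)$, and the integrals contribute $R_0(\pm x)$. It remains to evaluate the other terms. For the minus sign, the symmetry of $\eta$ gives
\[
2K_-(\hf,-\hf)\zeta(0)x^{-\frac12}=-\frac{x^{-\frac12}}2\int_0^1\frac{d\tau}{\sqrt{\tau(1-\tau)}}=-\frac\pi2x^{-\frac12}=-r_{+,0}(1/x).
\]
For the plus sign put $s=\frac12+\eps$. Using $\zeta'(0)/\zeta(0)=\log2\pi$ and $\Psi(\frac12)=-\gamma-2\log2$, we find that the remaining terms are
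\begin{multline*}
x^{-\frac12-\eps}\zeta(1+2\eps)+2x^{-\frac12+\eps}\frac{\Gamma(\frac12-\eps)}{\Gamma(\frac12+\eps)}\Gamma(2\eps)\zeta(2\eps)\\
=x^{-\frac12}\Bigl(\frac1{2\eps}+\gamma-\frac{\log x}2\Bigr)-x^{-\frac12}\Bigl(\frac1{2\eps}+\log8\pi+\frac{\log x}2\Bigr)+O(\eps).
\end{multline*}
This tends to $-r_{-,0}(1/x)$ as $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t3}]
By \eqref{bound}, we may differentiate \eqref{R} up to $J$ times under the integral sign. For bounded $x$, each derivative costs at most a factor $O(|w|x^{-2})$. So $R_J\in C^J(\R\setminus\{0\})$, and $R_J^{(r)}(\pm x)\ll x^{J+3/4-2r}$ for $r\le J$. Applying this bound to $R_{J+1}$ in \eqref{step}, and \eqref{bound} to the other term there, improves it to
\[
R_J^{(r)}(\pm x)\ll x^{J+1-2r}\qquad(0\le r\le J,\ x\text{ bounded}).
\]
Take $\psi_N=R_{2N}$, with $\psi_N(0)=0$. Then $\psi_N(y)\ll|y|^{2N+1}$. The derivatives of $\psi_N$ of order at most $N$ tend to $0$ at the origin, so $\psi_N\in C^N(\R)$ by the mean value theorem. By \eqref{MF}, Theorem \ref{t3} is now \eqref{main} with $J=2N$. The case $N=0$ gives $\mathcal E(a,q)=\psi_0(a/q)$, which proves Theorem \ref{t1}.
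\end{proof}

\section{The infinite series: Theorem \ref{t2}}\label{s4}

We use two classical evaluations \cite[\S\S14.11, 14.52]{WW}. Put $h_j(z)=(\frac12)_j/(1-z)_j$. Gauss's formula for ${}_2F_1(\frac12,\frac12;1-z;1)$ and Barnes's first lemma give, respectively,
\begin{gather}
\sum_{j\ge0}c_jh_j(z)=\frac{\Gamma(1-z)\Gamma(-z)}{\Gamma(\frac12-z)^2}\qquad(\Re z<0),\label{gauss}\\
\frac1{2\pi i}\int_{(-\frac14)}\Gamma(-w)\Gamma(z-w)\Gamma(\hf+w)^2\,dw=\frac{\pi\Gamma(\frac12+z)^2}{\Gamma(1+z)}\qquad(\Re z>0).\label{barnes}
\end{gather}

For $f$ of polynomial growth on the line $\Re z=c$, write
\[
I_c[f](x)=\frac1{2\pi i}\int_{(c)}f(z)x^z\,dz .
\]
We read this as a distribution on $x>0$: one first integrates $x^z$ against a test function in $C_c^\infty(0,\infty)$, which gives an entire function of $z$ decaying rapidly in vertical strips. Contours can then be moved as usual, and $I_c[f](1/x)=I_{-c}[f(-z)](x)$. If $f(z)=\int_0^\infty U(x)x^{-z-1}dx$ converges absolutely on $\Re z=c$, then $I_c[f]=U$. Our final identity will be between continuous functions, so it will hold pointwise.

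\subsection*{Step 1: an identity for $A_\pm$}
Write $C=\cos\frac{\pi z}2$ and $S=\sin\frac{\pi z}2$. The functional equation of $\zeta$ reads $\sqrt\pi\,(2\pi)^z\zeta(\frac12-z)=\Gamma(\frac12+z)(C-S)\zeta(\frac12+z)$. Since $K_+(z)=\Gamma(-z)\Gamma(\frac12+z)/\sqrt\pi$, it gives
\begin{equation}\label{A}
A_\pm(-z)=K_+(z)\Lambda(z)(C-S)(C\mp S),\qquad A_-(z)=\frac{\sqrt\pi\,\Gamma(z)}{\Gamma(\frac12+z)}\Lambda(z).
\end{equation}
The first formula, at $z$ and at $-z$, shows that
\[
\frac{A_\mp(z)}{A_\pm(-z)}=\frac{K_+(-z)}{K_+(z)}\cdot\frac{C+S}{C-S}=\frac{K_+(-z)}{K_+(z)}\cdot\frac{1+\sin\pi z}{\cos\pi z}.
\]
By the reflection formula, the right side of \eqref{gauss} equals $\cot(\pi z)K_+(z)/K_+(-z)$. The product of these two quantities is $1+1/\sin\pi z$, so
\begin{equation}\label{key}
A_\pm(-z)=\sum_{j\ge0}c_jh_j(z)A_\mp(z)-\frac{A_\pm(-z)}{\sin\pi z}\qquad(\Re z=-\tfrac23).
\end{equation}
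We shall see that Theorem \ref{t2} is the image of \eqref{key} under $I_{-2/3}$. On this line $A_\mp(z)\ll|z|^{1/6}$, and for $j\ge2$
\[
c_jh_j(z)\ll|z|^{-2}\prod_{m=3}^j\frac{m-\frac12}{m+\frac23}\ll|z|^{-2}j^{-7/6}.
\]
So $I_{-2/3}$ may be applied term by term, and the terms with $j\ge2$ give an absolutely and locally uniformly convergent series of continuous functions.

\subsection*{Step 2: residues}
We have $h_j(z)\Gamma(z)=(-1)^j(\frac12)_j\Gamma(z-j)$. So the poles of $h_j(z)A_\mp(z)x^z$ in $\Re z\ge-\frac23$ lie at $z=0,1,\dots,j$ and $z=\frac12$. We claim that
\begin{equation}\label{res}
\operatorname*{Res}_{z=\ell}h_j(z)A_\mp(z)x^z=\binom{j-\frac12}{\ell-\frac12}\Lambda(\ell)(\mp x)^\ell,\qquad
\operatorname*{Res}_{z=1/2}h_j(z)A_\mp(z)x^z=-r_{\pm,j}(x).
\end{equation}
The first follows from the second formula in \eqref{A}, because $A_+/A_-=(C+S)/(C-S)$ equals $(-1)^\ell$ at $z=\ell$. For the second, put $z=\frac12+\eps$ and use
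\begin{gather*}
h_j(z)\Gamma(z)=\sqrt\pi\bigl(1+\Psi(\hf-j)\eps+\cdots\bigr),\qquad\zeta(\hf+z)^2=\eps^{-2}+2\gamma\eps^{-1}+\cdots,\\
C+S=\sqrt2\cos\tfrac{\pi\eps}2,\qquad C-S=-\sqrt2\sin\tfrac{\pi\eps}2 .
\end{gather*}

Since $\sin\pi z=1+O(\eps^2)$, the residue of $A_\pm(z)x^{-z}/\sin\pi z$ at $\frac12$ is therefore $-r_{\mp,0}(1/x)$. Its residue at $0$ is
\[
\frac{\zeta(\frac12)^2}\pi\Bigl(-\gamma+2\frac{\zeta'}\zeta(\hf)\pm\frac\pi2-\log2\pi x\Bigr)=g_\pm(x),
\]
because $2\frac{\zeta'}{\zeta}(\frac12)=\gamma+\frac\pi2+\log8\pi$ by the functional equation. Thus the last term of \eqref{key}, with its sign, contributes
\begin{equation}\label{last}
\frac1{2\pi i}\int_{(\frac23)}\frac{A_\pm(z)}{\sin\pi z}x^{-z}\,dz=W_\pm(x)+g_\pm(x)-r_{\mp,0}(1/x).
\end{equation}

\subsection*{Step 3: the terms with $j\ge1$}
For $-1<\Re\nu<0$ we have the standard integral
\[
\int_0^\infty\bigl(\cos(t\pm\theta)-\cos\theta\bigr)t^{\nu-1}\,dt=\Gamma(\nu)\cos\bigl(\theta\pm\tfrac{\pi\nu}2\bigr).
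\]
It converges absolutely, since the bracket is $O(e^{|\Im\theta|}\min(t,1))$. Apply it term by term to \eqref{four}. For $\Re z>\frac12$ and $-1<\Re(z-w)<0$ we get
\begin{equation}\label{mel}
\int_0^\infty x^w\bigl(\Phi(w,\mp1/x)-\Lambda(w)\bigr)\frac{dx}{x^{z+1}}
=\frac{2\Gamma(\frac12+w)\Gamma(z-w)}{(2\pi)^{\frac12+z}}\zeta(\hf+z)^2\cos\Bigl(\theta_w\pm\frac{\pi(z-w)}2\Bigr).
\end{equation}
For fixed real parts of $z$ and $w$, the integral of the absolute value is $O(|w|^{\Re w})$.

At $w=j\ge1$ the cosine equals $(\pm1)^j(C\mp S)/\sqrt2$, so the right side is $(\mp1)^jh_j(z)A_\mp(z)$. Hence $I_{j-1/3}[h_jA_\mp](x)=(\mp x)^j(\Phi(j,\mp1/x)-\Lambda(j))$. Now move the line to the left using \eqref{res}. Since $\Lambda(j)(\mp x)^j$ is the top term of $P_j(\mp x)$, we obtain
\begin{equation}\label{terms}
I_{-2/3}[h_jA_\mp](x)=(\mp x)^j\Phi(j,\mp1/x)+r_{\pm,j}(x)-P_j(\mp x)\qquad(j\ge1).
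\end{equation}
In particular, the term with $j=1$ is also continuous.

\subsection*{Step 4: the left side and the term with $j=0$}
Define continuous functions of $x>0$ by
\[
\Delta_+(x)=R_0(x)+\Lambda(0)-r_{-,0}(1/x),\qquad\Delta_-(x)=-\Delta_+(1/x).
\]
By the plus case of Theorem A, $\Delta_\pm(x)=\Phi(0,\pm x)-\Phi(0,\mp1/x)$ for rational $x$. We claim that
\begin{equation}\label{delta}
\Delta_\pm(x)=I_{2/3}[A_\pm](1/x)-I_{2/3}[A_\mp](x).
\end{equation}
It suffices to treat the upper sign. By \eqref{R} we have $R_0=U+I_{2/3}[2K_+\Lambda]$ on $x>0$, where
\[
U(x)=\frac1{2\pi i}\int_{(\frac34)}K_+(w)\,x^w\bigl(\Phi(w,-1/x)-\Lambda(w)\bigr)\,dw .
\]
With the upper sign, the cosine in \eqref{mel} is $(C-S)/\sqrt2$ for every $w$. So the right side of \eqref{mel} equals $\Lambda(z)\Gamma(\frac12+w)\Gamma(z-w)/\Gamma(\frac12+z)$. For $\Re z=\frac23$, Fubini's theorem now gives
\begin{align*}
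\int_0^\infty U(x)\frac{dx}{x^{z+1}}
&=\frac{\Lambda(z)}{\sqrt\pi\,\Gamma(\frac12+z)}\cdot\frac1{2\pi i}\int_{(\frac34)}\Gamma(-w)\Gamma(z-w)\Gamma(\hf+w)^2\,dw\\
&=\frac{\Lambda(z)}{\sqrt\pi\,\Gamma(\frac12+z)}\Bigl(\frac{\pi\Gamma(\frac12+z)^2}{\Gamma(1+z)}-\Gamma(-z)\Gamma(\hf+z)^2-\pi\Gamma(z)\Bigr)\\
&=-K_+(z)\Lambda(z)(\sin\pi z+1)-A_-(z).
\end{align*}
In the second line we moved the contour to $\Re w=-\frac14$, past the poles $w=z$ and $w=0$, and used \eqref{barnes}. By \eqref{A}, $K_+(z)\Lambda(z)(1-\sin\pi z)=A_+(-z)$. Adding $2K_+\Lambda$ and inverting therefore gives
\[
R_0(x)=I_{2/3}[A_+(-z)-A_-(z)](x)=I_{-2/3}[A_+](1/x)-I_{2/3}[A_-](x).
\]
By \eqref{res} with $j=0$,
\begin{equation}\label{zero}
I_{-2/3}[A_\mp](x)=I_{2/3}[A_\mp](x)+r_{\pm,0}(x)-\Lambda(0).
\end{equation}
Using this for $A_+$ at $1/x$ proves \eqref{delta}.

\subsection*{Conclusion}
Apply $I_{-2/3}$ to \eqref{key}. The left side becomes $I_{2/3}[A_\pm](1/x)$. The right side is evaluated by \eqref{zero}, \eqref{terms} and \eqref{last}. By \eqref{delta}, the result is
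\begin{multline*}
\Delta_\pm(x)=r_{\pm,0}(x)-\Lambda(0)+\sum_{j\ge1}c_j\Bigl((\mp x)^j\Phi(j,\mp1/x)+r_{\pm,j}(x)-P_j(\mp x)\Bigr)\\
+W_\pm(x)+g_\pm(x)-r_{\mp,0}(1/x).
\end{multline*}
Both sides are continuous, so this holds at every $x>0$. At $x=a/q$ the left side is $M_0^*(\pm a,q)-M_0^*(\mp q,a)$, and $\Phi(j,\mp1/x)=M_j^*(\mp q,a)$, by \eqref{MF}. Since $P_0=\Lambda(0)$, this is Theorem \ref{t2}. \qed

\end{document}
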